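\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thH}{Theorem H}
\newtheorem*{pbH}{Problem H}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Dense $\times b$ orbits on affine images of $\times a$-invariant sets\\ with no entropy assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a,b\ge 2$ be multiplicatively independent integers and let $\mu$ be a non-atomic probability measure on $[0,1)$, invariant under $x\mapsto ax \bmod 1$ and possibly of zero entropy. We show that if $\mu(E)>0$ and $s\ne0$ is real, then the dilates $sb^jE$ are $\eta$-dense modulo one for a set of $j$ of upper density one, whatever $\eta>0$. Hence, for all real $s\neq0$ and $t$, the number $sx+t$ has a dense $\times b$ orbit for $\mu$-almost all $x$. This solves a problem of Hochman on minimal sets of non-commuting affine maps of the circle, and extends his zero entropy theorem, which is the case $s=1$, $t=0$. A topological analogue holds for weakly mixing invariant sets, including those that carry only atomic invariant measures.
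\end{abstract}

\section{Introduction and results}

\subsection{Motivation and results for invariant measures}

Fix integers $a,b\ge2$ that are multiplicatively independent, so that
$$\alpha:=\frac{\log b}{\log a}$$
is irrational. Let $\T:=\R/\Z$ and write $T_a$, $T_b$ for multiplication by $a$, $b$ on $\T$. Before multiplying a point of $\T$ by a real number, we identify it with its representative in $[0,1)$. An \emph{$a$-set} is a non-empty closed set $X\subseteq\T$ with $T_aX\subseteq X$. It is \emph{minimal} if it contains no smaller $a$-set. An \emph{$a$-measure} is a $T_a$-invariant Borel probability measure. A real number $y$ is \emph{$b$-transitive} if $(b^jy)_{j\ge0}$ is dense modulo one. Equivalently, every finite word occurs in its base $b$ expansion.

Constraints on the digits of an irrational number in base $a$ are not expected to constrain its digits in base $b$. A conjecture of Furstenberg \cite{F70} predicts, for instance, that every irrational point of an $a$-set of dimension zero is $b$-transitive. For a long time, results in this direction needed positive dimension or entropy. Hochman \cite[Theorem~1.2]{H26} recently removed that assumption.

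\begin{thH}
If $\mu$ is a non-atomic ergodic $a$-measure, then $\mu$-almost every $x$ is $b$-transitive.
\end{thH}

In particular, every infinite minimal $a$-set contains $b$-transitive points. As Hochman points out, his proofs depend on the fact that $T_a$ and $T_b$ commute. This property can be destroyed simply by moving the origin. For $t\in\R$ put
$$T_{a,t}(x):=a(x+t)-t \bmod 1 .$$
It is known \cite{H18} that no infinite minimal set of $T_{a,t}$ is also $T_b$-invariant. The following is Problem~1.7 of \cite{H26}.

\begin{pbH}
Let $X\subseteq\T$ be closed, infinite and minimal under $T_{a,t}$. Does $X$ contain $b$-transitive points?
\end{pbH}

We show that it does, and that the translation may be replaced by any invertible real affine map. This comes from a statement about dilates of sets in which translations play no role. Call a subset of $\R$ or $\T$ \emph{$\eta$-dense} if, modulo one, it meets every open arc of length $\eta$.

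\begin{thm}\label{main}
Let $\mu$ be a non-atomic $a$-measure and let $E\subseteq[0,1)$ be a Borel set with $\mu(E)>0$. Then, for every real $s\neq0$ and every $\eta\in(0,1)$, the set
$$\{\,j\in\N:\ sb^jE \text{ is $\eta$-dense}\,\}$$
has upper density one.
\end{thm}

Since $\eta$-density is unaffected by translation, the target may move arbitrarily with $j$.

\begin{cor}\label{ae}
Let $\mu$ be a non-atomic $a$-measure and let $s\ne0$. Let $(\gamma_j)$ be any sequence of real numbers and let $J\subseteq\N$ have positive lower density. Then the sequence
$$(sb^jx-\gamma_j)_{j\in J}$$
is dense modulo one for $\mu$-almost all $x$. In particular, for every $t\in\R$, the number $sx+t$ is $b$-transitive for $\mu$-almost all $x$.
\end{cor}

\begin{cor}\label{minimal}
Let $X$ be an infinite minimal $a$-set, let $s\neq0$ and let $t\in\R$. Then $sx+t$ is $b$-transitive for a residual set of $x\in X$. In particular, the answer to Problem~H is yes, for every $t$.
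\end{cor}

\begin{rem}
Corollary~\ref{ae} says that $\mu\{x: sx+t \bmod 1\in Y\}=0$ for every $b$-set $Y\ne\T$. So if an $a$-set $X$ carries a non-atomic $a$-measure, then no affine copy of $X$ lies modulo one in such a $Y$. This holds even when $X$ is a Sturmian set and $Y$ is defined by forbidding a single very long word.
\end{rem}

\begin{rem}
The exceptional null set must depend on $t$, as one sees by taking $t=-sx$. Also, we prove density and not uniform distribution. The latter, already for $s=1$ and $t=0$, would imply Furstenberg's $\times2,\times3$ measure conjecture.
\end{rem}

\subsubsection{Relation to earlier works}

Cassels \cite{C} and Schmidt \cite{S} proved that typical points of missing digit sets are normal in independent bases. Host \cite{Host} extended this to all ergodic $a$-measures of positive entropy when $a$ and $b$ are coprime. After work of Lindenstrauss \cite{L}, Hochman and Shmerkin \cite{HS} dealt with all independent pairs, and also with smooth images of the measure. Thus, for ergodic measures of positive entropy, the last sentence of Corollary~\ref{ae} is known in a stronger form. Shmerkin \cite{Sh} and Wu \cite{W} bound the dimension of the intersection of a $b$-set with an affine image of an $a$-set. All these results are silent in dimension zero.

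In zero entropy the closest result is Theorem~H. To our knowledge, neither irrational translations nor irrational slopes have been treated before. Our proof does not use Theorem~H or Host's theorem, and so it also gives a new proof of the former.

The study of dense dilates goes back to Glasner \cite{G}, who showed that every infinite subset of $\T$ has an $\eta$-dense integer dilate. Berend and Peres \cite{BP} and Alon and Peres \cite{AP} made this quantitative and restricted the multipliers. For recent work on dilates along multiplicative semigroups, see Kra and Schmieding \cite{KS}. The multipliers $b^j$ in Theorem~\ref{main} are far too sparse to work for a general infinite set, as any infinite $b$-set other than $\T$ shows.

Several ideas in our proof are borrowed.
\begin{itemize}
\item[(a)] Magnifying one small difference by the numbers $a^nb^j$ is Furstenberg's device \cite{F67}.
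\item[(b)] The passage from a dense difference set to dimension $1/2$ at a finite scale is used by Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV}. Hochman \cite{H26} adapted Furstenberg's argument to typical points of a non-atomic measure.
\item[(c)] The second moment bound for dilates of a finite set is of the kind found in \cite{AP,BP}.
\item[(d)] The irrational rotation by $\alpha$ serves to randomise scales, as it does in \cite{HS}.
\end{itemize}
What replaces commutation is a second use of recurrence. We apply (a) and (b) not to $E$, but to a small set $F$ whose points share their first digits and their early visiting times to $E$. A cluster of points in a dilate of $F$ then reappears, magnified and translated, in later dilates of $E$. The slope $s$ affects only the translation (Lemma~\ref{transfer}).

\subsection{Beyond invariant measures}

There are uncountable $a$-sets on which every $a$-measure is atomic. Whether they must contain $b$-transitive points is left open in \cite[\S1.2]{H26}. We do not settle this in general, but we do for weakly mixing sets. An $a$-set $X$ is \emph{weakly mixing} if, for any non-empty relatively open $U_1,U_2,V_1,V_2\subseteq X$, there is $n\in\N$ such that $T_a^nU_1$ meets $V_1$ and $T_a^nU_2$ meets $V_2$.

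\begin{thm}\label{wm}
Let $X$ be an infinite weakly mixing $a$-set and let $V\subseteq X$ be non-empty and relatively open. Then, for every $s\ne0$ and $\eta\in(0,1)$, the set $sb^jV$ is $\eta$-dense for infinitely many $j\in\N$. Moreover, for every $t\in\R$, the number $sx+t$ is $b$-transitive for a residual set of $x\in X$.
\end{thm}

\begin{rem}
Let $X$ consist of the numbers $\sum_{i\in A}a^{-i}$, where $A\subseteq\N$ satisfies $|A\cap I|\le|I|^{1/2}$ for every finite interval $I$ of integers. Two admissible words can be joined by any sufficiently long block of zeros, so $X$ is weakly mixing. Non-zero digits have frequency zero, so the only $a$-measure on $X$ is the point mass at $0$. Theorem~\ref{wm} applies to this set, while Theorem~H and Theorem~\ref{main} do not.
\end{rem}

\section{Basic estimates}

From now on we write $T:=T_a$ and $e(z):=e^{2\pi iz}$, and $\{z\}$ denotes the fractional part of $z$. Since $\eta$-density is preserved by reflection, we assume that $s>0$ when proving that a set is $\eta$-dense.

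\subsection{Estimating the gaps in dilates of a finite set}

Given $\eta\in(0,1)$, let $\varphi$ be $2/\eta$ times the characteristic function of the arc $[0,\eta/2]\subset\T$. For $u=(u_1,\dots,u_k)\in\R^k$ define
\begin{equation}\label{Q}
Q_\eta(u):=\frac2\eta\int_\T\Big|\frac1k\sum_{i=1}^k\varphi(z-u_i)-1\Big|^2\dd z
=\frac2\eta\sum_{h\ne0}|\widehat\varphi(h)|^2\,\Big|\frac1k\sum_{i=1}^ke(hu_i)\Big|^2 .
\end{equation}
As $\sum_h|\widehat\varphi(h)|^2=2/\eta$, the function $Q_\eta$ is continuous and $\Z^k$-periodic. If the $u_i$ avoid an arc $(c,c+\eta)$, then the integrand equals $1$ on $(c+\eta/2,c+\eta)$. Hence
\begin{equation}\label{test}
Q_\eta(u)<1\quad\Longrightarrow\quad\text{the set of coordinates of $u$ is $\eta$-dense.}
\end{equation}

\begin{lem}\label{moment}
{\rm (i)} If $v\in\Z^k$ has distinct coordinates, then
$$\int_0^1Q_\eta(yv)\dd y\le\frac4{\eta^2k}.$$
{\rm (ii)} If $u\in\R^k$ and $|u_i-u_l|\ge k$ whenever $i\ne l$, then
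$$\int_0^1Q_\eta(a^\theta u)\dd\theta\le\frac8{\eta^2k}.$$
\end{lem}

\begin{proof}
Expand the last square in \eqref{Q}. The diagonal terms contribute $1/k$. In (i), the other terms integrate to zero. For (ii), integration by parts gives, for real $\lambda\neq0$,
$$\Big|\int_0^1e(\lambda a^\theta)\dd\theta\Big|
=\frac1{\log a}\Big|\int_1^ae(\lambda w)\frac{\dd w}{w}\Big|
\le\frac1{\pi|\lambda|\log a}\le\frac1{|\lambda|}.$$
With $\lambda=h(u_i-u_l)$, this shows that the off-diagonal terms contribute at most $1/k$.
\end{proof}

We pass from integrals to sums by means of the following standard fact.

\begin{lem}\label{rotation}
Let $\omega$ be irrational and let $\mathcal G$ be a uniformly bounded, equicontinuous family of functions on $[0,1]$. Then
$$\frac1N\sum_{n=0}^{N-1}G(\{\theta+n\omega\})\longrightarrow\int_0^1G(z)\dd z\qquad(N\to\infty),$$
uniformly in $\theta\in\R$ and $G\in\mathcal G$.
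\end{lem}

\begin{proof}
The discrepancy of $(\theta+n\omega)_{0\le n<N}$ tends to zero uniformly in $\theta$. By equicontinuity, all members of $\mathcal G$ can be approximated to any given accuracy by step functions on one partition of $[0,1]$.
\end{proof}

\subsection{Finding and transferring clusters}

For an integer $k\ge2$, let $\ell=\ell(k)$ be the least integer with $b^\ell\ge(2k)^8$, and consider the compact set
$$\cU_k:=\big\{u\in[0,kb^\ell]^k:\ |u_i-u_l|\ge k\ \text{ for } i\ne l\big\}.$$
We say that a set \emph{contains a translate of $\lambda u$} if, modulo one, it contains $p+\lambda u_1,\dots,p+\lambda u_k$ for some $p\in\R$.

\begin{lem}\label{cluster}
Let $m$ be a positive multiple of $4\ell$ and let $P\subseteq\T$. If $P-P$ is $b^{-m}$-dense, then $P$ contains a translate of $\lambda u$ for some $u\in\cU_k$ and some $\lambda$ with
\begin{equation}\label{lambda}
k^{-1}b^{-m}\le\lambda\le b^{-m/4}.
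\end{equation}
\end{lem}

\begin{proof}
Let $N_d$ be the number of intervals $[wb^{-d},(w+1)b^{-d})\subseteq[0,1)$, with $w\in\Z$, that meet $P$. The set $P-P$ is covered by $N_m^2$ arcs of length $2b^{-m}$. By hypothesis, the concentric arcs of length $3b^{-m}$ cover $\T$. Thus $N_m\ge b^{m/2}/2$.

Suppose that $N_{d+\ell}\le2kN_d$ for each of $d=m/4,\ m/4+\ell,\ \dots,\ m-\ell$. Then
$$N_m\le b^{m/4}(2k)^{m/\ell}\le b^{3m/8},$$
which is impossible because $b^{m/8}>2$. So, for one of these $d$, some interval of length $b^{-d}$ has more than $2k$ subintervals of length $b^{-d-\ell}$ that meet $P$. Choosing points from every second one, we obtain $k$ points of $P$ whose mutual distances lie between $b^{-d-\ell}$ and $b^{-d}$. Take $\lambda=k^{-1}b^{-d-\ell}$.
\end{proof}

An \emph{$a$-adic interval of order $L$} is an interval $[wa^{-L},(w+1)a^{-L})\subseteq[0,1)$ with $w\in\Z$. On such an interval, for each $0\le n\le L$ there is a constant $w_n$ such that, as real numbers,
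\begin{equation}\label{branch}
T^nx=a^nx-w_n .
\end{equation}

\begin{lem}\label{transfer}
Let $F$ lie in an $a$-adic interval of order $L$, and suppose that $T^nF\subseteq E$ for some $0\le n\le L$. If $sb^jF$ contains a translate of $\lambda u$, then $sb^{j+r}E$ contains a translate of $a^nb^r\lambda u$ for every integer $r\ge0$.
\end{lem}

\begin{proof}
By \eqref{branch}, for $x\in F$ we have
$$sb^{j+r}\,T^nx=a^nb^r\,(sb^jx)-sb^{j+r}w_n .$$
Multiplication by the integer $a^nb^r$ is well defined modulo one, and the last term does not depend on $x$.
\end{proof}

\section{Establishing Theorem \ref{main} modulo `dense differences'}

To apply Lemma~\ref{cluster} we need the analogue of Theorem~\ref{main} for difference sets. Here $F-F$ is formed in $\R$. The proof is given in \S\ref{diffproof}.

\begin{prop}\label{diff}
Let $\mu$ be a non-atomic ergodic $a$-measure and let $F\subseteq[0,1)$ be a Borel set with $\mu(F)>0$. Then, for every $s>0$ and $\eta\in(0,1)$, the set of $j\in\N$ for which $sb^j(F-F)$ is $\eta$-dense has upper density one.
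\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} modulo Proposition~\ref{diff}]
An ergodic $a$-measure with an atom is carried by the periodic points. These form a countable set, which is $\mu$-null. Hence almost every ergodic component of $\mu$ is non-atomic, and one such component gives $E$ positive measure. We may therefore assume that $\mu$ is ergodic.

Fix $\ve\in(0,1)$. Call an integer $j$ \emph{bad} if $sb^jE$ is not $\eta$-dense.

\medskip\noindent\emph{Step 1: Choosing the parameters.}
By ergodicity there is $K\in\N$ such that
$$W:=\{x:\ T^ix\notin E\ \text{ for all } 0\le i<K\}$$
has measure less than $\ve$. Choose $k\ge2$ with $8K/(\eta^2k)\le\ve$. For $u\in\cU_k$ and $\theta\in[0,1]$ put
$$G_u(\theta):=\sum_{i=0}^{K-1}Q_\eta(a^{i+\theta}u).$$
By Lemma~\ref{moment}(ii), each $G_u$ has integral at most $\ve$. The family $(G_u)$ is bounded and equicontinuous because $\cU_k$ is compact. By Lemma~\ref{rotation} we can fix a multiple $m$ of $4\ell$ so large that $\alpha m\ge\log_ak+3$ and
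\begin{equation}\label{sample}
\sum_{0\le r<m/4}G_u(\{\theta+r\alpha\})\le\frac{\ve m}2
\qquad\text{for all }\theta\in\R,\ u\in\cU_k .
\end{equation}
Let $N:=\lfloor2\alpha m\rfloor$.

\medskip\noindent\emph{Step 2: Choosing the set $F$.}
The function $\#\{0\le n<N: T^nx\in W\}$ has mean less than $\ve N$. So it is at most $\ve N$ on a set of positive measure. Split this set into finitely many pieces, according to the $a$-adic interval of order $N+K$ containing $x$ and according to the set
$$\{0\le n<N+K:\ T^nx\in E\}.$$
Let $F$ be a piece of positive measure. Call an integer $n\in[0,N)$ \emph{usable} if $T^{n+i}F\subseteq E$ for some $0\le i<K$. By construction, all but at most $\ve N$ of these integers are usable.

\medskip\noindent\emph{Step 3: Magnifying a cluster.}
Let $D$ be the set of $j\in\N$ for which $sb^j(F-F)$ is $b^{-m}$-dense, and fix $j\in D$. By Lemma~\ref{cluster}, the set $sb^jF$ contains a translate of $\lambda u$, where $u\in\cU_k$ and $\lambda$ satisfies \eqref{lambda}. For $0\le r<m/4$ write
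$$\lambda b^r=a^{\theta_r-n_r},\qquad \theta_r:=\{\log_a\lambda+r\alpha\},\qquad n_r\in\Z .$$
It follows from \eqref{lambda} that
$$0\le n_r\le1+\log_ak+\alpha m<N .$$
An integer equals $n_r$ for at most $1+1/\alpha$ values of $r$. So $n_r$ is usable for all but at most $2(1+\alpha)\ve m$ values of $r$. By \eqref{sample}, we have $G_u(\theta_r)<1$ for all but at most $\ve m/2$ values of $r$.

Suppose that $r$ has both properties, and choose $0\le i<K$ with $T^{n_r+i}F\subseteq E$. By Lemma~\ref{transfer}, the set $sb^{j+r}E$ contains a translate of
$$a^{n_r+i}b^r\lambda u=a^{i+\theta_r}u .$$
Since $Q_\eta(a^{i+\theta_r}u)\le G_u(\theta_r)<1$, it is $\eta$-dense by \eqref{test}. We have shown that
\begin{equation}\label{window}
\#\{0\le r<m/4:\ j+r\text{ is bad}\}\le(10+8\alpha)\,\ve\cdot\frac m4\qquad\text{for all } j\in D .
\end{equation}

\medskip\noindent\emph{Step 4: Counting.}
By Proposition~\ref{diff} there is a sequence $M\to\infty$ along which $|D\cap[1,M]|=M-o(M)$. Count the pairs $(j,r)$ with $1\le j\le M$, $0\le r<m/4$ and $j+r$ bad. Each bad integer in $[m/4,M]$ gives $m/4$ such pairs. By \eqref{window}, the number of bad integers in $[1,M]$ is therefore at most
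$$(10+8\alpha)\,\ve M+o(M)$$
along this sequence. Since $\ve$ is arbitrary, the integers that are not bad have upper density one.
\end{proof}

\section{Establishing Proposition \ref{diff}}\label{diffproof}

Throughout this section, $\mu$ and $F$ are as in the proposition. The absence of atoms is used in the next lemma.

\subsection{Pairs of points that visit $F$ together}

\begin{lem}\label{pairs}
Let $k\in\N$ and $\ve\in(0,1)$. There is $K\in\N$ with the following property. For infinitely many $N\in\N$ there is $\delta\in[a^{-N},a^{1-N})$ such that
\begin{equation}\label{rich}
\#\{0\le i<K:\ a^{n+i}\delta\in F-F\}\ge k
\end{equation}
for all but at most $\ve N$ of the integers $n\in[0,N)$.
\end{lem}

\begin{proof}
Shrinking $F$, we may assume that it is a compact subset of $(0,1)$. Almost every point visits $F$ infinitely often. So there is $K$ such that
$$W:=\big\{x:\ \#\{0\le i<K: T^ix\in F\}<k\big\}$$
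has measure less than $\ve/2$. Choose $\gamma\in(0,1)$ so small that the open $\gamma$-neighbourhood $O$ of $F$ lies in $(0,1)$ and satisfies $\mu(O\setminus F)<\ve/(4K)$. By the ergodic theorem there are $N_0$ and a set $\Omega\subseteq[0,1)$ of positive measure such that, for $x\in\Omega$ and $N\ge N_0$,
$$\#\{0\le n<N: T^nx\in W\}\le\frac{\ve N}2,\qquad
\#\{0\le n<N: T^nx\in O\setminus F\}\le\frac{\ve N}{4K}.$$

As $\mu$ is non-atomic, $\Omega$ is infinite. It therefore contains points $x<x'$ with $\delta:=x'-x$ arbitrarily small. Define $N$ by $a^{-N}\le\delta<a^{1-N}$. Discard those $n\in[0,N)$ for which at least one of the following holds:
\begin{itemize}
\item[(i)] $a^{n+K}\delta\ge\gamma$;
\item[(ii)] $T^nx\in W$;
\item[(iii)] $T^{n+i}x'\in O\setminus F$ for some $0\le i<K$ with $n+i<N$.
\end{itemize}
The number discarded by (i) is bounded independently of $N$. Conditions (ii) and (iii) together discard at most $3\ve N/4$. So at most $\ve N$ are discarded when $N$ is large.

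Let $n$ be one of the remaining integers. Since (i) fails, $n+K<N$. Since (ii) fails, there are $k$ values of $i\in[0,K)$ with $T^{n+i}x\in F$. For each of them $a^{n+i}\delta<\gamma$, and so, as real numbers,
$$T^{n+i}x'=T^{n+i}x+a^{n+i}\delta\in O .$$
Since (iii) fails, this point lies in $F$. Thus $a^{n+i}\delta\in F-F$, which proves \eqref{rich}.
\end{proof}

\subsection{Completing the proof}

The values of $i$ counted in \eqref{rich} depend on $n$ in a way that we do not control. An extra average over powers of $b$ lets us treat all possibilities at once.

Fix $\ve\in(0,1)$, choose $k$ with $4/(\eta^2k)\le\ve$, and let $K$ be given by Lemma~\ref{pairs}. In this proof an integer $j$, of either sign, is called \emph{bad} if $sb^j(F-F)$ is not $\eta$-dense.

For a $k$-element set $\cI\subseteq\{0,\dots,K-1\}$ put $v_\cI:=(a^i)_{i\in\cI}\in\Z^k$. For $R\in\N$ define the continuous function
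$$\Phi_R(y):=\max_{\cI}\ \frac1R\sum_{r=0}^{R-1}Q_\eta(b^ry\,v_\cI)\qquad(y\in\R).$$
Lebesgue measure is ergodic for $T_b$, and there are only finitely many $\cI$. By Lemma~\ref{moment}(i), it follows that $\lim_{R\to\infty}\Phi_R(y)\le\ve$ for Lebesgue almost all $y$. By bounded convergence we can fix $R\ge2/\alpha$ such that
\begin{equation}\label{Phi}
\int_0^1\Phi_R(b^\theta)\dd\theta\le2\ve .
\end{equation}

Let $N$ and $\delta$ be as in Lemma~\ref{pairs}, with $N$ large. For $0\le n<N$ put
$$\xi_n:=-\log_b(s\delta a^n)=\xi_0-\frac n\alpha,\qquad
j_n:=\lceil\xi_n\rceil,\qquad
\theta_n:=j_n-\xi_n=\Big\{-\xi_0+\frac n\alpha\Big\}.$$
By \eqref{Phi} and Lemma~\ref{rotation},
\begin{equation}\label{sumPhi}
\sum_{n=0}^{N-1}\Phi_R(b^{\theta_n})\le3\ve N .
\end{equation}

Suppose that $n$ satisfies \eqref{rich}, and let $\cI$ consist of $k$ of the indices counted there. Since
$$sb^{j_n+r}\cdot a^{n+i}\delta=b^rb^{\theta_n}a^i ,$$
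the set $sb^{j_n+r}(F-F)$ contains every coordinate of $b^rb^{\theta_n}v_\cI$. By \eqref{test}, the integer $j_n+r$ is bad for at most $R\,\Phi_R(b^{\theta_n})$ values of $r\in[0,R)$. At most $\ve N$ values of $n$ fail \eqref{rich}. Together with \eqref{sumPhi}, this gives
\begin{equation}\label{count}
\#\{(n,r):\ 0\le n<N,\ 0\le r<R,\ j_n+r\text{ is bad}\}\le4\ve NR .
\end{equation}

An integer $j$ equals $j_n+r$ for some $0\le r<R$ exactly when $j-R<\xi_n\le j$. The numbers $\xi_n$ decrease in steps of $1/\alpha$ from $\xi_0=N/\alpha+O(1)$ to $\xi_{N-1}=O(1)$, where the implied constants depend only on $a$, $b$ and $s$. Hence all but $O(R)$ of the integers $j\in[1,N/\alpha]$ arise from at least $\lfloor\alpha R\rfloor\ge\alpha R/2$ pairs $(n,r)$. By \eqref{count}, the number of bad integers in $[1,N/\alpha]$ is at most
$$8\ve\,\frac N\alpha+O(R).$$
Here $R$ is fixed and $N$ can be taken arbitrarily large. As $\ve$ is arbitrary, Proposition~\ref{diff} follows, and with it Theorem~\ref{main}. \qed

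\section{Deducing the corollaries}\label{cors}

\begin{proof}[Proof of Corollary~\ref{ae}]
Let $I$ be a non-empty open arc of length $\eta<1$ and put
$$E:=\{x\in[0,1):\ sb^jx-\gamma_j \bmod 1\notin I\ \text{ for all } j\in J\}.$$
For every $j\in J$, the set $sb^jE$ misses the arc $I+\gamma_j$. A set of upper density one meets every set of positive lower density. So Theorem~\ref{main} forces $\mu(E)=0$. Now let $I$ run through the arcs with rational endpoints. For the last assertion take $J=\N$ and $\gamma_j=-b^jt$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{minimal}]
Let $\mu$ be an ergodic $a$-measure on $X$. By minimality its support is $X$. It is non-atomic, since an infinite minimal set has no periodic point. In particular, $X$ has no isolated points. For a non-empty open arc $I$, the set
$$X_I:=\{x\in X\setminus\{0\}:\ b^j(sx+t) \bmod 1\in I\ \text{ for some } j\in\N\}$$
is relatively open in $X$. If $V\subseteq X\setminus\{0\}$ is non-empty and relatively open, then $\mu(V)>0$. By Theorem~\ref{main}, some $sb^jV$ meets $I-b^jt$, so $V$ meets $X_I$. Thus $X_I$ is dense in $X$. Intersecting over the arcs with rational endpoints proves the first assertion.

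Finally, let $X$ be as in Problem~H. Then $X+t$ is an infinite minimal $a$-set. Hence $x-t$ is $b$-transitive for a residual set of $x\in X+t$, and these points $x-t$ form a residual subset of $X$.
\end{proof}

\section{Establishing Theorem \ref{wm}}

Let $X$ be an infinite weakly mixing $a$-set. In this section `open' means non-empty and relatively open in $X$. Furstenberg \cite[Proposition~II.3]{F67} showed that every finite Cartesian power of a weakly mixing system is topologically transitive. Applied to $V\times\dots\times V$ and $V\times T^{-1}V\times\dots\times T^{-r}V$, this shows that for every open $V$ the set
\begin{equation}\label{returns}
\{n\in\N:\ V\cap T^{-n}V\ne\emptyset\}
\end{equation}
contains arbitrarily long intervals. An isolated point would therefore be fixed, and transitivity would reduce $X$ to that point. So $X$ has no isolated points.

The following lemma takes the place of the ergodic theorem.

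\begin{lem}\label{thick}
Let $V$ be open and let $\gamma\in(0,1)$. There are a finite set $\cN\subset\N$ with $|\cN|\ge1/\gamma$ and an open set $V'$, lying in an $a$-adic interval of order $\max\cN$, such that:
\begin{itemize}
\item[{\rm (i)}] $T^nV'\subseteq V$ for all $n\in\cN$;
\item[{\rm (ii)}] for all $\lambda,\rho>0$ there are $n\in\cN$ and $r\in\Z$ with $\rho<\lambda a^nb^r<\rho b^\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
Cover $\T$ by open arcs $I_1,\dots,I_q$ of length $\gamma/3$, and put $V_0:=V$. Suppose that the open set $V_{i-1}$ has been defined. Its return set \eqref{returns} contains arbitrarily long intervals and $1/\alpha$ is irrational. So there is $n_i$ in this return set with $n_i/\alpha \bmod 1\in I_i$. Put $V_i:=V_{i-1}\cap T^{-n_i}V_{i-1}$.

Let $\cN:=\{n_1,\dots,n_q\}$. The numbers $\log_ba^n=n/\alpha$ with $n\in\cN$ are $\gamma$-dense. This gives (ii) and the bound on $|\cN|$. The set $V_q$ is infinite, so it meets the interior of some $a$-adic interval of order $\max\cN$. Let $V'$ be the intersection.
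\end{proof}

\begin{proof}[Proof of Theorem~\ref{wm}]
\emph{Step 1: Dense differences.}
We claim that, for every open $F$ and every $\eta'\in(0,1)$, the set $sb^j(F-F)$ is $\eta'$-dense for infinitely many $j\in\N$.

Apply Lemma~\ref{thick} to $F$, with a small parameter, to get a set of times $\cI$ with $|\cI|>4/\eta'^2$ and an open set $F_1$. Put $v:=(a^i)_{i\in\cI}$. By Lemma~\ref{moment}(i) and continuity, there are $\rho>0$ and $\gamma\in(0,1)$ such that $Q_{\eta'}(yv)<1$ whenever $\rho<y<\rho b^\gamma$. Apply Lemma~\ref{thick} again, to $F_1$ and this $\gamma$, to get a set of times $\cN$ and an open set $F_2$.

Take $x<x'$ in $F_2$ and let $\delta:=x'-x$. Using \eqref{branch} first on $F_2$ and then on $F_1$, we find that
$$a^{n+i}\delta=T^{n+i}x'-T^{n+i}x\in F-F\qquad(n\in\cN,\ i\in\cI).$$
By (ii), there are $n\in\cN$ and $j\in\Z$ such that $y:=s\delta a^nb^j$ lies in $(\rho,\rho b^\gamma)$. The set $sb^j(F-F)$ contains the coordinates of $yv$, so it is $\eta'$-dense by \eqref{test}. Since $X$ has no isolated points, we may let $\delta\to0$, and then $j\to\infty$. This proves the claim.

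\medskip\noindent\emph{Step 2: Magnifying a cluster.}
Fix $k>16/\eta^2$. By Lemma~\ref{moment}(ii), for each $u\in\cU_k$ there is $\rho_u\in[1,a]$ with $Q_\eta(\rho_uu)<1/2$. By uniform continuity there is $\gamma\in(0,1)$, independent of $u$, such that
$$Q_\eta(yu)<1\qquad\text{whenever }\ \rho_u<y<\rho_ub^\gamma .$$
Apply Lemma~\ref{thick} to $V$ and this $\gamma$ to get a set of times $\cN$ and an open set $F$. Choose a multiple $m$ of $4\ell$ with $b^{m/4}\ge a^{\max\cN}$.

By Step~1 and Lemma~\ref{cluster}, there are arbitrarily large $j$ for which $sb^jF$ contains a translate of some $\lambda u$ with $u\in\cU_k$ and $0<\lambda\le b^{-m/4}$. Choose $n\in\cN$ and $r\in\Z$ with $\rho_u<\lambda a^nb^r<\rho_ub^\gamma$. As $\lambda a^n\le1\le\rho_u$, we have $r>0$. By Lemma~\ref{transfer} and \eqref{test}, the set $sb^{j+r}V$ is $\eta$-dense. This is the first assertion of the theorem.

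It follows that the open sets $X_I$ defined in \S\ref{cors} are dense in $X$. Intersecting them over the arcs with rational endpoints gives the second assertion.
\end{proof}

\end{document}
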